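\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}
\renewcommand{\theMainCorollary}{\Alph{MainCorollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{setup}{Setup for Sections~\ref{sec.root}--\ref{sec.proof}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\ssl}{SL}
\DeclareMathOperator{\pssl}{(P)SL}
\DeclareMathOperator{\aff}{AGL}
\newcommand{\Y}{\mathcal{Y}}

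\begin{document}
\title{Simple groups of Morley rank at most $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite Morley rank, simple group, involution, generic transitivity}
\subjclass[2020]{Primary 20F11; Secondary 03C60, 20B22}
\begin{abstract}
We prove that a simple group of Morley rank at most $7$ containing an involution is of the form $\psl_2(K)$. In rank $8$, such a group is of the form $\psl_3(K)$ unless it acts generically $2$-transitively on a class of involutions of rank $4$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about simple groups of small Morley rank that contain an involution. Throughout, rank means Morley rank, and simple groups are infinite. The Algebraicity Conjecture of Cherlin and Zilber predicts that the only simple groups of rank at most $8$ are $\psl_2(K)$, with $K$ an algebraically closed field of rank $1$ or $2$, and $\psl_3(K)$, with $K$ of rank $1$.

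In rank at most $3$ the conjecture holds, by work of Cherlin \cite{Ch79} and Fr\'econ \cite{Fr18}. Wiscons \cite{Wi16} showed that a simple group of rank $4$ is a bad group, and in particular has no involutions. Deloro and Wiscons \cite{DW18} did the same in rank $5$. To our knowledge, the published results in the next few ranks all need further hypotheses. Alt\i nel and Wiscons \cite{AW18} recognize $\psl_3$ in rank $8$, given a subgroup of rank $6$. Clausen and Tent \cite{CT23} show that a connected Frobenius group of odd type and rank at most $10$ either splits or is a simple sharply $2$-transitive group of rank $8$ or $10$. We assume only the presence of an involution.

A definable action on a set $X$ of degree $1$ is \emph{generically $2$-transitive} if it has an orbit of full rank on $X^2$.

\begin{MainTheorem}\label{thm.A}
Let $G$ be a simple group of Morley rank at most $8$ containing an involution. Then one of the following holds, where $K$ is an algebraically closed field.
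\begin{enumerate}
\item $G\cong\psl_2(K)$, with $K$ of rank $1$ or $2$.
\item $G\cong\psl_3(K)$, with $K$ of rank $1$.
\item $G$ has rank $8$ and acts generically $2$-transitively on a conjugacy class of involutions of rank $4$.
\end{enumerate}
In particular, a simple group of rank $6$ with an involution is of the form $\psl_2(K)$, and no simple group of rank $7$ has an involution.
\end{MainTheorem}

We have not been able to eliminate the third case. It is a generic form of sharp $2$-transitivity, as the stabilizer of a generic pair is finite, and it includes the rank $8$ configuration left open in \cite{CT23}. We also do not decide whether a simple bad group of rank $4$ exists.

Like \cite{DW18}, the proof passes through the Deloro--Jaligot analysis of groups with solvable local subgroups \cite{DJ16}. Above rank $5$ there is room for nonsolvable local subgroups, and we deal with these first. The main tool is Proposition~\ref{prop.central}, which rests on a short identity in $K^+\rtimes K^\times$.

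After that we study the geometry of the set $I$ of involutions. A product of three generic involutions produces a hyperplane of $I$, and reflecting this hyperplane in a generic point gives a contradiction. The first step adapts Fr\'econ's construction of planes \cite{Fr18}, as developed in \cite{PW16} and \cite{CT23}. The second descends from the reflection argument of \cite[Proposition~11.71]{BN94} and \cite{Wi16}. Unlike in those settings, we do not know that two points lie on at most one line, so we argue with generic types throughout.

Theorem~\ref{thm.A} also restricts the remaining simple groups of small rank. Recall that a nonsolvable connected group is \emph{bad} if its proper definable connected subgroups are nilpotent.

\begin{MainCorollary}\label{cor.A}
Let $G$ be a simple group of Morley rank at most $7$ that is not of the form $\psl_2(K)$. Then $G$ has no involutions, and its proper definable connected subgroups are solvable of rank at most $3$. Further, either $G$ is a bad group, or $G$ interprets a field of rank $2$ whose multiplicative group has an infinite proper definable subgroup.
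\end{MainCorollary}

\section{Preliminaries}
Our general references are \cite{BN94} and \cite{ABC08}. Subgroups, other than Sylow subgroups and $p$-tori, are understood to be definable, as are modules and maps. A \emph{maximal} subgroup is a maximal proper connected subgroup. We write $d(x)$ for the definable hull of $x$, and $*$ for a central product.

We work in a saturated model; this affects neither our hypotheses nor our conclusions. The rank $\rk(a/A)$ of the type of a possibly imaginary tuple is additive. Objects that have been fixed are defined over a small model, which we omit from the notation. A type over an algebraically closed set is identified with its global nonforking extension. Thus a group acting on a set acts on its types, with definable stabilizers, and a type invariant under a transitive group is generic.

\subsection{Groups of small rank}

\begin{fact}[Hrushovski, see {\cite[Theorem~11.98]{BN94}}]\label{fact.Hru}
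A group of finite rank greater than $1$ acting faithfully and transitively on a set of rank $1$ and degree $1$ is $\aff_1(K)$ or $\psl_2(K)$ in its natural action.
\end{fact}

\begin{fact}\label{fact.perm}
Let $G$ be a simple group of finite Morley rank and $H$ a proper subgroup of corank $r$.
\begin{enumerate}
\item \cite{AW18} If $r=2$ and $\rk G=8$, then $G\cong\psl_3(K)$.
\item \cite[Lemma~1.6]{BoCh08} If $x\neq1$ and $g$ is generic over $x$, then $x\notin H^g$.
\item \cite[Proposition~2.3]{BoCh08}, \cite{AW18} If $H$ is a proper subgroup of the largest possible rank and the action on its cosets is not generically $2$-transitive, then $\rk G\le r(r+1)/2$.
\end{enumerate}
\end{fact}

Connected groups of rank at most $2$ are solvable. A nonnilpotent one has the form $B\rtimes R$, with $B\cong K^+$ and $R$ acting as $K^\times$ with finite kernel \cite{Ch79}. The next fact combines \cite{Ch79}, \cite{Fr18}, \cite[Theorem~A and Corollary~A]{Wi16}, and the Theorem and Corollary of \cite{DW18}.

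\begin{fact}\label{fact.small}
A simple group of rank at most $5$ with an involution is of the form $\psl_2(K)$. If $X$ is a nonsolvable connected group of rank at most $5$ with no infinite elementary abelian $2$-subgroup, then one of the following holds, with $\rk K=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X=L*D$, with $L\cong\pssl_2(K)$ and $D$ connected and solvable.
\item $X\cong K^2\rtimes\ssl_2(K)$, with the natural action.
\item $X$ has rank $5$, $Z^\circ(X)$ has rank $1$, and the proper subgroups of $X/Z^\circ(X)$ have rank at most $1$.
\item $X$ has no involutions, and $F^\circ(X)=1$.
\end{enumerate}
\end{fact}

\subsection{Tori and involutions}
A \emph{decent torus} is a divisible abelian group that is the definable hull of its torsion. Maximal decent tori are conjugate, and a connected group normalizing a decent torus centralizes it. A group has \emph{odd type} if its Sylow $2$-subgroups are finite extensions of nontrivial $2$-tori. By the conjugacy of Sylow $2$-subgroups, every subgroup of such a group has finitely many classes of involutions.

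\begin{fact}\label{fact.tori}
Let $G$ be a connected group of finite Morley rank.
\begin{enumerate}
\item \cite{ABC08,BBC07} If $G$ is simple and has an involution, then $G$ is algebraic or of odd type.
\item \cite[Theorem~1]{AB08} The centralizer of a decent torus is connected.
\item \cite[Theorem~1]{BuCh09} If $g$ is generic, then $d(g)$ contains a maximal $2$-torus of $G$.
\item \cite[Theorem~3]{BuCh09} If $a$ is a $\pi$-element and $C^\circ(a)$ has no infinite elementary abelian $p$-subgroup with $p\in\pi$, then $a$ lies in a $\pi$-torus.
\end{enumerate}
\end{fact}

We use the following standard facts without comment. Torsion lifts from quotients. A group without involutions is uniquely $2$-divisible, and the fixed points of an involutive automorphism of such a group cover the fixed points in any quotient. An involutive automorphism of a connected group with finitely many fixed points is inversion. The derived subgroup of a connected nilpotent group has no nontrivial $2$-torus.

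If $X$ is connected and solvable, then $F^\circ(X)$ contains $X'$ and every connected subgroup of prime exponent, and it centralizes every minimal infinite normal subgroup. Further, the Sylow $2$-subgroups of $X$ are connected, and the Carter subgroups of $X$ are conjugate and contain maximal decent tori.

\begin{lemma}\label{lem.comm}
Let $X$ be a connected solvable group of odd type, let $i\in X$ be an involution, and set $P:=[X,i]$. Then $P$ is nilpotent and without involutions, $i$ inverts $P/P'$, and $X=PC_X^\circ(i)$.
\end{lemma}
\begin{proof}
We have $P\le X'$, and $P$ is generated by elements that $i$ inverts. The maximal $2$-torus of $P/P'$ is inverted by $i$ and centralized by $X$, so it is trivial. Hence $P$ has no involutions. All involutions of $Pi$ are then $P$-conjugate, and a Frattini argument finishes the proof.
\end{proof}

A group is an \emph{$N_\circ^\circ$-group} if $N^\circ(A)$ is solvable for every nontrivial connected abelian subgroup $A$. A \emph{Borel subgroup} is a maximal connected solvable subgroup.

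\begin{fact}[\cite{DJ16}]\label{fact.DJ}
Let $G$ be a simple $N_\circ^\circ$-group of odd type, not of the form $\psl_2(K)$, in which $C^\circ(i)$ is solvable for every involution $i$. Then the involutions are conjugate, and one of the following holds.
\begin{description}
\item[CiBo$_1$] $G$ has $2$-rank $1$, and $C(i)$ is a self-normalizing Borel subgroup.
\item[CiBo$_2$] $G$ has Pr\"ufer $2$-rank $1$ and $2$-rank $2$, $C^\circ(i)$ is an abelian Borel subgroup inverted by every involution of $C(i)-\{i\}$, and $\rk G=3\rk C(i)$.
\item[CiBo$_3$] $G$ has Pr\"ufer $2$-rank $2$ and $2$-rank $2$, and $C(i)$ is a self-normalizing Borel subgroup.
\end{description}
\end{fact}

\begin{fact}[{\cite[Theorem~A]{DW20}}]\label{fact.DW}
Let $G$ be a connected group of odd type. Let $T<G$ be a connected subgroup that has finite index in its normalizer and meets its other conjugates trivially. Then some product of two involutions lies in no conjugate of $T$.
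\end{fact}

\subsection{Pairings and products}
Let $B$ be a connected abelian group acting nontrivially on a $B$-minimal abelian group $U$. By Zilber's Field Theorem \cite[Theorem~9.1]{BN94}, $B$ generates a definable field $K$ of endomorphisms of $U$, and $U\cong K^+$. In particular, $U$ has no proper nontrivial $B$-invariant subgroup.

\begin{lemma}\label{lem.pairing}
Let $B$ be a connected abelian group acting nontrivially on $B$-minimal modules $U$ and $V$. Suppose that $f$ is a nonzero biadditive map on $U\times V$ with $f(u^b,v^b)=f(u,v)$ for all $b\in B$. Then $\rk U=\rk V$, but $U$ and $V$ are not isomorphic as $B$-modules.
\end{lemma}
\begin{proof}
Both radicals of $f$ are $B$-invariant, hence trivial. Taking adjoints with respect to $f$ therefore gives a definable isomorphism $\sum b_r\mapsto\sum b_r^{-1}$ between the two fields. If $U\cong V$, this is a definable field automorphism of order $2$, which cannot exist in finite Morley rank.
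\end{proof}

\begin{lemma}\label{lem.growth}
Let a simple group $G$ act transitively on $\Omega$. Let $\omega\in\Omega$ and $x\in G$ be independent, and assume that the type of $x$ is nonalgebraic and invariant under conjugation. If $\rk(\omega x)\le\rk(\omega)$, then $\omega$ is generic in $\Omega$.
\end{lemma}
\begin{proof}
As $\rk(\omega x/x)=\rk(\omega)$, the point $\omega x$ is independent from $x$. Thus $x$ carries the type of $\omega$ to that of $\omega x$, so the type of $x$ lies in a single coset of the stabilizer $S$ of the type of $\omega$. The smallest subgroup with a coset containing the type of $x$ is infinite and normal. Hence $S=G$.
\end{proof}

\section{Root subgroups}\label{sec.root}
The rank of a simple algebraic group over $K$ is its dimension times $\rk K$, so the algebraic groups of rank at most $8$ are those listed in Theorem~\ref{thm.A}. We study a counterexample to the theorem.

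\begin{setup}
Let $G$ be a nonalgebraic simple group of rank at most $8$ with an involution, and assume that case (3) of Theorem~\ref{thm.A} does not hold.
\end{setup}

\subsection{General remarks}
By Facts~\ref{fact.small} and~\ref{fact.tori}(1), $G$ has odd type and rank at least $6$. By Facts~\ref{fact.Hru} and~\ref{fact.perm}(1), \emph{every proper subgroup has corank at least $2$ and rank at most $5$}. So Fact~\ref{fact.small} describes the proper nonsolvable connected subgroups, and we refer to them as having type (a), (b), (c), or (d).

\begin{remark}\label{rem.meet}
If $i$ is an involution and $H:=C^\circ(i)$ has rank at least $4$, then any two conjugates of $H$ have an infinite intersection. Indeed, a finite intersection yields a double coset of rank $2\rk H$. This forces $\rk G=8$ and $\rk H=4$, and the action on $i^G$ is then generically $2$-transitive.
\end{remark}

\begin{lemma}\label{lem.noC}
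No subgroup has type \textup{(c)}.
\end{lemma}
\begin{proof}
Suppose that $X$ does, and let $g$ be generic. Then $E:=(X\cap X^g)^\circ$ has rank at least $2$. Either $E$ contains $Z^\circ(X)$, or $X=EZ^\circ(X)$ and $E$ contains $X'$. Both contradict Fact~\ref{fact.perm}(2).
\end{proof}

\begin{lemma}\label{lem.parallel}
Let $T$, $U$, and $V$ be connected subgroups of rank $1$ such that $U$ and $V$ are isomorphic nontrivial $T$-modules under conjugation. If $J:=\langle U,V,T\rangle$ is proper in $G$, then $\langle U,V\rangle$ is nilpotent.
\end{lemma}
\begin{proof}
Since $U,V\le J'$, it is enough to show that $J$ is solvable. Suppose not. As $T$ maps onto the multiplicative group of a field, it contains a nontrivial $2$-torus. So $J$ has type (a) or (b) and maps onto $\psl_2(K)$. The image of $T$ must be a maximal torus, and $U$ and $V$ must map isomorphically onto the two unipotent subgroups that it normalizes. These admit a nonzero invariant pairing, contrary to Lemma~\ref{lem.pairing}.
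\end{proof}

\subsection{Maximal centralizers}
In this subsection, $i$ is an involution for which $H:=C^\circ(i)$ is maximal, and $B$ is a nontrivial connected abelian normal subgroup of $H$. Thus $N^\circ(B)=H$.

\begin{definition}
A \emph{$B$-root subgroup} is a $B$-minimal abelian subgroup of $G$ that is inverted by $i$ and not centralized by $B$.
\end{definition}

\begin{lemma}\label{lem.root}
Every connected solvable $B\langle i\rangle$-invariant subgroup not contained in $H$ contains a $B$-root subgroup.
\end{lemma}
\begin{proof}
Let $U$ be a minimal such subgroup. If $[U,i]\le H$, then the elements of $i^U$ commute pairwise, so $i^U$ is finite and $U\le H$. Hence $U=[U,i]$. By minimality $i$ centralizes $U'$, so $U$ does too. Also, $i$ inverts $U/U'$ and centralizes its proper connected $B$-submodules, so $U/U'$ is $B$-minimal.

If $B$ centralized $U/U'$, then $U$ would normalize $BU'$, which $i$ centralizes. Then $U=[U,i]$ would centralize $B$ and lie in $H$. So $B$ acts nontrivially on $U/U'$.

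Finally, $[U',B]\le B$, so $[U',B,B]=1$. If $U'\neq1$, then $U'/[U',B]\neq1$, and commutation gives a nonzero invariant pairing of $U/U'$ with itself. Lemma~\ref{lem.pairing} forbids this, so $U$ is abelian.
\end{proof}

\begin{proposition}\label{prop.central}
If $\rk H\ge4$ and $R$ is a nontrivial connected subgroup of $Z(H)$, then there is no $R$-root subgroup of rank $1$.
\end{proposition}
\begin{proof}
Suppose that $U$ is one. Every nontrivial element of $R$ has connected centralizer $H$, so $R$ is faithful on $U$. Thus $U\cong K^+$, and we may identify $R$ with $K^\times$. Let $V:=U^h$ with $h\in H$; then $V\cong U$ as an $R$-module. We will show that $[U,V]=1$.

Choose distinct nontrivial elements $a\in U$ and $b\in V$. For $s\in R$, set $g_s:=s^a(s^{-1})^b$. If $s\ne1$, and $\rho:=s^{-1}-1$ is computed in $K$, then
\begin{equation}\label{eq.key}
g_s=\bigl(a^{-1}a^{s^{-1}}\bigr)\bigl((b^{-1})^{s^{-1}}b\bigr)=(ab^{-1})^{\rho}.
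\end{equation}
Let $Q$ be the smallest subgroup containing every $g_s$. The identity $g_{ts}=t^ag_s(t^{-1})^ag_t$ shows that $R^a$ normalizes $Q$. So does $R^b$, as $R^b\le QR^a$.

We claim that $R$ normalizes $Q$ as well. There is a smallest subgroup containing $(ab^{-1})^\rho$ for all but finitely many $\rho\in R$. It is $R$-invariant, so it contains all of these elements. By \eqref{eq.key}, it equals $Q$.

Thus $Q$ is normalized by $\langle R,R^a,R^b\rangle=\langle U,V,R\rangle$. Now $Q\ne1$, and $Q\neq G$ because $Q$ is centralized by $H^a\cap H^b$, which is infinite by Remark~\ref{rem.meet}. So $\langle U,V,R\rangle$ is proper, and $P:=\langle U,V\rangle$ is nilpotent by Lemma~\ref{lem.parallel}.

As $P/P'$ is a quotient of $U\times V$, the group $P$ has no involutions. Since $i$ inverts $P/P'$, it centralizes $P'/[P',P]$. This section is therefore covered by a subgroup of $H$, so it is centralized by $R$. By Lemma~\ref{lem.pairing}, the commutator pairing $U\times V\to P'/[P',P]$ vanishes. Hence $P$ is abelian.

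The $H$-conjugates of $U$ now generate a connected abelian group that is normalized by $H$ and not contained in $H$. This contradicts maximality.
\end{proof}

\section{Centralizers of involutions}

\subsection{Nonsolvable subgroups}
Suppose that $L\cong\pssl_2(K)$ is a subgroup of rank $3$ for which $D:=C^\circ(L)$ is nontrivial. Then $\rk D\le2$. Any proper connected subgroup containing $L$ and an infinite subgroup of $D$ has type (a), so it lies in $LD$. In particular, $LD$ is maximal, and
\begin{equation}\label{eq.standard}
N^\circ(D_1)\le LD\quad\text{for every nontrivial connected }D_1\le D.
\end{equation}

\begin{lemma}\label{lem.Dnil}
If $D$ is nilpotent, then $D$ has no involutions.
\end{lemma}
\begin{proof}
Otherwise, the maximal decent torus $R$ of $D$ contains an involution $i$. It is central in $H:=LD=C^\circ(i)$. By Proposition~\ref{prop.central}, every $R$-root subgroup has rank at least $2$.

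If $R$ lies in a subgroup $L_1*D_1$ of type (a), then $R$ centralizes $L_1$; otherwise, by Lemma~\ref{lem.root}, a unipotent subgroup of $L_1$ would be an $R$-root subgroup. In particular, $R\le H^g$ implies $L^g=L$, and hence $R^g=R$.

Let $g\in G$, and set $X:=\langle R,R^g\rangle$. By Remark~\ref{rem.meet}, $X$ centralizes a nontrivial connected abelian subgroup $Z$. As $XZ$ is proper, $\rk X/Z(X)\le4$. If $XZ$ were nonsolvable, it would have type (a), and both $R$ and $R^g$ would centralize its quasisimple factor. This is absurd, so $X$ is solvable.

Set $P:=[X,i]$. By Lemma~\ref{lem.comm}, $PR$ is normal in $X$. Some $X$-conjugate of $R^g$ commutes with $R$ and so equals $R$. Thus $X=PR$.

We claim that $P$ is abelian. Suppose not. As in the previous proof, $R$ centralizes $P'/[P',P]$, so commutation is a nonzero invariant pairing $f$ on $P/P'$. Take a connected submodule $A_1$ minimal with $f(A_1,P/P')\ne0$, and then $A_2$ minimal with $f(A_1,A_2)\neq0$. Then $f$ pairs an $R$-minimal quotient of $A_1$ with one of $A_2$, and $i$ inverts both. By Lemma~\ref{lem.pairing}, $P$ has two nonisomorphic nontrivial $R$-composition factors of equal rank. By Lemma~\ref{lem.root}, it also has a nontrivial factor of rank at least $2$. So the nontrivial factors have total rank at least $4$, and $\rk PZ(X)/Z(X)\ge4$. This forces $X=PZ(X)$ to be nilpotent, which is impossible as the decent torus $R$ is not central.

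So $i$ inverts $P$. If $1\ne r\in R$, then $C_P^\circ(r)\le H$ is trivial, and $Pr=r^P$. Thus every element of $X-P$ is conjugate into $R$.

Distinct conjugates of $R$ meet trivially, so $\mathcal R:=\bigcup_g R^g$ has degree $1$ and rank $\rk G-\rk H+\rk R<\rk G$. We have shown that the product of two independent generic elements of $\mathcal R$ lies in $\mathcal R$. This contradicts Lemma~\ref{lem.growth}.
\end{proof}

\begin{lemma}\label{lem.Dnonnil}
The group $D$ is nilpotent.
\end{lemma}
\begin{proof}
Otherwise, $M:=LD$ has rank $5$, and $D=B\rtimes R$ with $B=D'$ and $R$ a decent torus of rank $1$. Let $U_LT_L$ be a Borel subgroup of $L$, with $U_L$ unipotent and $T_L$ a torus. Set $A:=U_L\times B$ and $T:=T_LR$. Then $T$ has Pr\"ufer $2$-rank $2$, it is the hull of its $2$-torsion, and each of its infinite subgroups has an involution. By \eqref{eq.standard}, $C(R)=LR$, so $C(T)=T$.

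Let $g$ be generic, and set $E:=(M\cap M^g)^\circ$. Then $\rk E\ge2$. By Fact~\ref{fact.perm}(2), $E$ contains neither $L$ nor $B$. In particular, $E$ is solvable.

\emph{Case 1: $E$ has Pr\"ufer $2$-rank $2$.} Changing $g$ within $MgM$, we may assume that $g\in N(T)$. If $L\cong\ssl_2(K)$, then its involution commutes with a generic conjugate of itself, against Fact~\ref{fact.perm}(2). So $L\cong\psl_2(K)$ and $T=T_L\times R$.

Let $w\in L$ invert $T_L$. Both $w$ and $w^g$ centralize the involutions of $T$. A finite group of automorphisms of a $2$-torus that fixes all involutions is elementary abelian, so the actions of $w$ and $w^g$ on the $2$-torus of $T$ commute. Hence $w$ normalizes $R^g$, and $R^g$ is $R$ or $T_L$. In the first case $L\le C(R^g)\le M^g$, and in the second $B\le C(R^g)\le M^g$. Neither is possible.

\emph{Case 2: $E$ has Pr\"ufer $2$-rank at most $1$.} We may assume that $E\le AT$. Both $E\cap A$ and $EA/A$ have rank at most $1$. So $\rk E=2$, and $E=E_1T_1$, where $E_1:=(E\cap A)^\circ$ and $T_1$ is a decent torus of rank $1$. Note that $E_1$ is the only nontrivial connected subgroup of $E$ without involutions. As $g^{-1}$ is also generic, $E_1$ sits in $M^g$ just as it does in $M$.

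If $E_1=U_L$, then $N^\circ(E_1)$ meets each of $M$ and $M^g$ in rank $4$. As it has rank at most $5$, we get $\rk E\ge3$, which is false. So $E_1$ projects onto both $U_L$ and $B$. Since $T_1$ does not centralize $A$, the groups $E_1$ and $B$ are isomorphic nontrivial $T_1$-modules. The same holds for $E_1$ and $B^g$. Both $B$ and $B^g$ centralize $E_1$, so Lemma~\ref{lem.parallel} shows that $P:=\langle B,B^g\rangle E_1$ is nilpotent. As $B^g\not\le M$, we have $P>A$. Thus $P_1:=N_P^\circ(A)$ has rank at least $3$, and it centralizes both $E_1$ and $A/E_1$.

Let $1\neq b\in B$. Then $C^\circ(b)=LB$ has no connected nilpotent subgroup of rank at least $3$. So $b^{P_1}$ is an infinite subset of $bE_1$, and it meets $A-(U_L\cup B)$. But $T$ is transitive on this last set, so $b$ is conjugate to an element of $E_1$. That element is centralized by $P_1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor.quat}
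If $i$ is an involution and $C^\circ(i)$ is nonsolvable, then $C(i)$ is a central product of $\ssl_2(K)$ and a connected nilpotent group without involutions, possibly trivial. In this case, all involutions of $G$ are conjugate, and $G$ has $2$-rank $1$.
\end{corollary}
\begin{proof}
Having a central involution, $C^\circ(i)$ is of type (a). By the last two lemmas, it has the stated form. Let $S$ be a maximal $2$-torus of $C^\circ(i)$; it has Pr\"ufer rank $1$, contains $i$, and is maximal in $G$. So involutions are conjugate by Fact~\ref{fact.tori}(4). The connected group $C(S)$ lies in $C^\circ(i)$, and $C^\circ(i)$ contains an element inverting $S$. Hence $N(S)\le C^\circ(i)$, and $C(i)$ is connected by a Frattini argument.
\end{proof}

\begin{lemma}\label{lem.noPSL}
We have $L\cong\ssl_2(K)$.
\end{lemma}
\begin{proof}
Suppose that $L\cong\psl_2(K)$. Let $T_L$ be a maximal torus of $L$, $z$ its involution, and $w\in L$ an involution inverting it. By Corollary~\ref{cor.quat}, $X:=C^\circ(z)$ is solvable. The group $D$ is the largest connected subgroup of $Q:=T_L\times D$ without involutions, so $N^\circ(Q)=Q$ by \eqref{eq.standard}. Thus $Q$ is a Carter subgroup of $X$, and $G$ has Pr\"ufer $2$-rank $1$.

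As in the last proof, involutions are conjugate and $C(z)=X\langle w\rangle$. The only involution of $X$ is $z$, and the other involutions of $C(z)$ form the class $w^X$. Set $n:=\rk z^G$ and $m:=\rk w^X$. We claim that $n=2m$.

If $a,b\in w^X$, then one of $d(ab)$ and $d(abz)$ contains $z$. As $w^Xz=w^X$, a generic pair in $w^X$ therefore determines $z$. This gives $n+2m\le2n$.

For the converse we use an argument from \cite{BBC07}. Suppose that $d(z^gz)$ has no involution for generic $g$. Then $g\mapsto g\sqrt{z^gz}$ is a generically defined map $G\to C(z)$ commuting with left multiplication by $C(z)$. The two cosets of $X$ have disjoint generic preimages, which is absurd. So a generic pair of involutions commutes with a third, and $2n\le n+2m$.

Hence $\rk G=3m+\rk C_X(w)$. If $m=1$, then $L$ contains a generic set of involutions and is normal. So $m=2$ and $\rk C_X(w)\le2$. The group $C_X^\circ(w)$ has no involutions, because $w\notin X$ centralizes no nontrivial $2$-torus of $X$. It is therefore nilpotent and normalizes its subgroup $D$. By \eqref{eq.standard}, it equals $D$.

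Thus $Q$ has corank $1$ in $X$. By Fact~\ref{fact.Hru}, $X$ acts on the cosets of $Q$ as some $\aff_1(K_1)$, with $Q$ mapping onto $K_1^\times$. Having no involutions, $D$ maps trivially. So $w$ inverts $K_1^\times$ and induces a definable automorphism of $K_1$ of order $2$, a contradiction.
\end{proof}

\subsection{Solvable centralizers}
Suppose now that $C^\circ(i)$ is solvable for every involution $i$. Then $G$ has no subgroup of the form $\ssl_2(K)$. By Lemmas~\ref{lem.noC} and~\ref{lem.noPSL}, a proper nonsolvable connected subgroup is either of type (d) or of the form $\psl_2(K)$ with $\rk K=1$. So $G$ is an $N_\circ^\circ$-group, and Fact~\ref{fact.DJ} applies.

\begin{lemma}\label{lem.cibo2}
The case \textup{CiBo}$_2$ does not occur.
\end{lemma}
\begin{proof}
Suppose that it does. Then $\rk G=6$, each $T_i:=C^\circ(i)$ has rank $2$, and the set of involutions has rank $4$. No proper nonsolvable connected subgroup contains $T_i$, so $C^\circ(t)=T_i$ for $1\ne t\in T_i$. Thus distinct conjugates of $T_i$ meet trivially. By Fact~\ref{fact.tori}(2), $T_i$ has index $2$ in $N(T_i)=C(i)$, and the other coset consists of involutions. So $\Gamma:=\bigcup_i T_i$ is generic and contains every $N(T_i)$.

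Call a product of two involutions \emph{singular} if it lies outside $\Gamma$. Singular elements exist by Fact~\ref{fact.DW}. A singular element $x$ commutes with no nontrivial element of $\Gamma$, so every involution normalizing $C^\circ(x)$ inverts it.

First, assume that every singular element has a centralizer of rank at most $1$. Let $\nu$ be the rank of the set of singular elements. The pairs of involutions with singular product then form a set of rank at most $\nu+1$. Take $x$ singular with $\rk(x)=\nu$, and an involution $p$ generic over $x$. As $\rk(x/p,p^x)\le2$, we have $\rk(p,p^x)\ge\nu+2$. So $1\ne pp^x\in T_z$ for some $z$, and $p$ and $p^x$ lie in $C(z)-T_z$.

Since $T_z$ is $2$-divisible, there is a $q\in pT_z$ such that the involutions $q$ and $qz$ both conjugate $p$ to $p^x$. One of $xq$ and $xqz$ lies in $C(p)-T_p$; call it $r$. Then $r$ is an involution that inverts $x$ and commutes with $p$. Hence
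\[\rk(p/x)\le\rk(r/x)+\rk(p/r)\le 1+2,\]
against the choice of $p$.

So $U:=C^\circ(x)$ has rank at least $2$ for some singular $x$. Let $i$ be an involution inverting $x$. The nontrivial elements of $U$ are singular and have connected centralizer $U$. Thus distinct conjugates of $U$ meet trivially, and at most one involution inverts two given distinct conjugates. The conjugates of $U$ do not cover a generic set, so $N^\circ(U)>U$, and the set $\mathcal U$ of conjugates has rank at most $3$. As $N^\circ(U)$ is nonabelian, $N_{T_i}(U)$ is infinite. It has rank $1$ because $T_i$ is a Borel subgroup.

Let $w\in C(i)-T_i$. Consider the pairs of distinct groups in $U^{T_i}\times U^{T_i}$, and those in $U^{T_i}\times U^{wT_i}$. Each such pair determines $i$, so the conjugates of either family form a subset of $\mathcal U^2$ of rank $4+2$. These two subsets are generic, so they meet. It follows that $U^{T_i}=U^{wT_i}$, and we may choose $w$ to normalize $U$. Then $i$, $w$, and $iw$ all invert $U$, which is absurd.
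\end{proof}

We summarize this section.

\begin{proposition}\label{prop.local}
The involutions of $G$ form a single class $I$. For $i\in I$, the group $H:=C(i)$ is connected and self-normalizing, and one of the following holds.
\begin{enumerate}
\item[\textup{(Q)}] $H$ is as in Corollary~\ref{cor.quat}.
\item[\textup{(S)}] $H$ is solvable, and $G$ is an $N_\circ^\circ$-group.
\end{enumerate}
If $H<M<G$, then $H\cong\ssl_2(K)$ has rank $3$, and $M\cong K^2\rtimes H$.
\end{proposition}
\begin{proof}
Only the last statement remains. As $N(H)=H$, we have $M^\circ>H$. In case (S), $H$ would be a Borel subgroup of $M^\circ\cong\psl_2(K)$, but such a subgroup is centerless. In case (Q), $M^\circ$ cannot have type (a), so it has type (b). A Frattini argument gives $M=M^\circ$.
\end{proof}

\section{The geometry of involutions}\label{sec.geometry}
We keep the notation of Proposition~\ref{prop.local} and set $n:=\rk I$.

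\subsection{Generic pairs}
The symmetry argument in the next proof is taken from \cite{BBC07}.

\begin{lemma}\label{lem.odd}
If $i,j\in I$ are independent and generic, then $d(ij)$ has no involutions. The involutions of any proper subgroup containing $C(i)$ form a set of rank at most $n-2$.
\end{lemma}
\begin{proof}
Suppose that $z\in d(ij)$ is an involution. Then $i,j\in C(z)$, so we are in case (S). The Sylow $2$-subgroups of $C(z)$ are abelian, so $i$ inverts no nontrivial $2$-torus there, and $z$ is the only involution of $d(ij)$. Thus $(i,z)$ and $(j,z)$ have the same type. As $G$ has finitely many orbits on commuting pairs of involutions, $i$ and $j$ are conjugate in $C(z)$. But then $ij\in[C(z),i]$, against Lemma~\ref{lem.comm}.

Let $J\ne\{i\}$ be a class of involutions of $H=C(i)$; again we are in case (S). For $a,b\in J$, the group $d(ab)$ has no involutions, so $i$ is the only involution of $d(abi)$. The conjugates of the pairs $(a,bi)$ therefore form a nongeneric subset of $I^2$ of rank $n+2\rk J$. So the involutions of $H$ have rank less than $n/2$, which is enough as $n\ge2$.

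Finally, if $K^2\rtimes H<G$, then $\rk G\ge7$ and $n\ge4$, while the involutions of $K^2\rtimes H$ have rank $2$.
\end{proof}

\begin{definition}
A \emph{subspace} of $I$ is a set $a^P$, where $P$ is a connected subgroup normalized by $a\in I$. A \emph{hyperplane} is a subspace of rank $n-1$. For $a,b\in I$, set $\ell(a,b):=a^{C^\circ(ab)}$. Let $k$ be the rank of $\ell(a,b)$ when $a$ and $b$ are independent and generic.
\end{definition}

We do not claim that $b\in\ell(a,b)$.

A subspace $Y=a^P$ has degree $1$ and is normalized by each of its points. It is also determined by its generic type. Indeed, let $P_0$ be the smallest subgroup having a coset that contains this type. That coset is $P$-invariant, so it contains $Y$. Hence the normal subgroup $P_0$ of $P$ has finitely many orbits on $Y$, and so only one. In particular, distinct subspaces of equal rank meet in a set of smaller rank.

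\begin{lemma}\label{lem.ranks}
Let $a,b,c\in I$ be independent and generic. Then $\ell(a,b)$ is defined over $\acl(ab)$, and $a$ is generic in it over $\acl(ab)$. Further, $\rk(ab)=2n-k$, and
\[\rk G\ge\rk(abc)\ge2n-k+1.\]
\end{lemma}
\begin{proof}
The involutions inverting $ab$ fall into finitely many $C^\circ(ab)$-classes. So $\ell(a,b)$ is defined over $\acl(ab)$, and $\rk(a/ab)\le k$. If $g$ is generic over $a,b$, then $(a^g,b^g)$ is again a generic pair, and
\[\rk(a^g/(ab)^g,a,b)=\rk C(ab)-\rk C(a,b)=k.\]
Thus $\rk(a/ab)=k$ and $\rk(ab)=2n-k$. By Lemma~\ref{lem.odd} and Fact~\ref{fact.tori}(3), $ab$ is not generic in $G$. So $\rk(abc)>\rk(ab)$ by Lemma~\ref{lem.growth}.
\end{proof}

\begin{lemma}\label{lem.lines}
Assume that $k\ge1$, and let $a,b\in I$ be independent and generic.
\begin{enumerate}
\item No proper subgroup defined over $\acl(a)$ contains both $C(a)$ and $C^\circ(ab)$.
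\item The subspace $\ell(a,b)$ is not defined over $\acl(a)$.
\item We have $n\ge k+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $k\ge1$, such a subgroup properly contains $C(a)$. So it has the form $Q\rtimes C(a)$ with $Q\cong K^2$, and $n=\rk G-3\ge4$. Lemma~\ref{lem.ranks} gives $k\ge n-2\ge2$. Thus $\ell(a,b)=aQ$, and $ab$ centralizes $Q$. Then $Q$ is normalized by the generic involution $b$, hence by $G$, a contradiction.

(2) Otherwise, $\ell(a,b)$ does not depend on the generic element $b$, so its stabilizer contains $C(a)$ as well as $C^\circ(ab)$. By (1), $\ell(a,b)=I$. Then every involution inverts $ab$, and $ab$ is central, which is absurd.

(3) Let $c$ be generic over $a,b$. By (2), $\ell(b,a)\ne\ell(b,c)$, so $\rk(b/ab,bc)\le k-1$. Hence $\rk(ab,bc)\ge3n-k+1$. On the other hand, the product $ac$ of $ab$ and $bc$ has the same rank as $ab$. By Lemma~\ref{lem.growth}, $ab$ and $bc$ are not independent. Therefore $3n-k+1<2(2n-k)$.
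\end{proof}

\subsection{Hyperplanes}

\begin{lemma}\label{lem.Frecon}
If $k\ge1$ and $n=k+2$, then $I$ has a hyperplane.
\end{lemma}
\begin{proof}
Let $a,b,c\in I$ be independent and generic. Set $g:=abc$ and $\ell:=\ell(a,b)$. By Lemma~\ref{lem.ranks}, $\rk(a,b,c/g)\le n+k-1$ and $\rk(b,c/g,a)=k$. Thus
\begin{equation}\label{eq.upper}
\rk(a/g)\le n-1=k+1.
\end{equation}

We claim that $\ell$ is not defined over $\acl(g,a)=\acl(a,bc)$. Suppose that it is. For $y,y'\in I$, write $y\sim y'$ if $\ell(x,y)=\ell(x,y')$ for generic $x\in I$. This is a definable $G$-invariant equivalence relation. Let $b'$ be generic in $\ell(b,c)$ over $a,b,c$. Then $b$ and $b'$ have the same type over $\acl(a,bc)$, so $\ell(a,b')=\ell$. As $a$ is generic over $b,b'$, we get $b\sim b'$. So the stabilizer of the class of $b$ contains $C(b)$ and $C^\circ(bc)$. By Lemma~\ref{lem.lines}(1), there is only one class. This contradicts Lemma~\ref{lem.lines}(2) and proves the claim.

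Let $\pi$ be the type of $a$ over $\acl(g)$, and let $a'$ be generic in $\ell$ over $a,b,c$. Since $a$ is generic in $\ell$ over $\acl(ab,c)=\acl(g,c)$, the point $a'$ realizes $\pi$. By the claim, the generic type of $\ell$ forks over $g,a$, so $\rk(a'/g,a)\ge k+1$. Comparing with \eqref{eq.upper}, we see that $\pi$ has rank $n-1$ and that $a'$ is independent from $a$ over $g$.

The same applies to $(a')^a$, which is also generic in $\ell$ over $a,b,c$. Hence $a$ lies in the stabilizer $S$ of $\pi$ under conjugation. The group $S$ is defined over $\acl(g)$, as is each of its finitely many $S^\circ$-classes of involutions. So $\pi$ is an $S^\circ$-invariant type of the class $a^{S^\circ}$. It is thus the generic type, and $a^{S^\circ}$ is a hyperplane.
\end{proof}

\begin{lemma}\label{lem.noHyp}
If $k\ge1$, then $I$ has no hyperplane.
\end{lemma}
\begin{proof}
Suppose that $\Y$ is the $G$-orbit of a hyperplane, and set $e:=\rk\Y$. Then $e\ge2$. For $y\in I$, the members of $\Y$ through $y$ form a single $C(y)$-orbit $\Y_y$, of rank $e-1$ and degree $1$. Let $M_y$ be the stabilizer of the generic type of $\Y_y$. It is a proper subgroup, defined over $y$ and containing $C(y)$. We will use the following observation.
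\begin{itemize}
\item[$(\dagger)$] If $x\in G$, and a member of $\Y_y$ that is generic over $y,x$ contains $y^x$, then $x\in M_y$.
\end{itemize}

\emph{Step 1: if $Y\in\Y$ and $q\in I$ is generic over $Y$, then $Y^q$ is generic in $\Y$ over $Y$.} Let $y,q\in I$ be independent and generic, and let $Y$ be generic in $\Y_y$ over $y,q$. If $Y$ contained a generic subset of $\ell(y,q)$, then $(\dagger)$ would give $C^\circ(yq)\le M_y$, contrary to Lemma~\ref{lem.lines}(1). So $\rk(y/yq,Y)\le k-1$, and
\[\rk(yq,Y)\ge(2n+e-1)-(k-1)=\rk(yq)+e.\]
Thus $Y$ is independent from $yq$. It is also independent from $q$, and $Y^{yq}=Y^q$. Consequently, if $q_1,q_2\in I$ are independent and generic over $Y$, then $Y^{q_1q_2}$ and $Y^{q_1}$ have the same rank over $Y$. Now apply Lemma~\ref{lem.growth} over $Y$.

\emph{Step 2: two independent generic members of $\Y$ meet in a set of rank $n-2$.} Let $y$ be generic, and let $Y,Y'\in\Y_y$ be independent and generic over $y$. Then $\rk(y,Y,Y')=n+2e-2$. As $Y\ne Y'$, we have $\rk(y/Y,Y')\le n-2$, and of course $\rk(Y,Y')\le2e$. So equality holds in both.

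\emph{Step 3: the contradiction.} Let $Y\in\Y$ and $q\in I$ be independent and generic. By the first two steps, there is a $y\in Y\cap Y^q$ with $\rk(y,q,Y)=2n+e-2$. Since $\rk(Y/y,q)\le e-1$, we have $\rk(y,q)\ge2n-1$. Note that both $y$ and $y^q$ lie in $Y$.

If $\rk(y,q)=2n$, then Lemma~\ref{lem.odd} gives $yq\in d((yq)^2)=d(yy^q)$. As $y$ and $y^q$ normalize $Y$, so does $q$, against Step~1. Hence $\rk(y,q)=2n-1$, and $Y$ is generic in $\Y_y$ over $y,q$. By $(\dagger)$, $q\in M_y$. But $\rk(q/y)\ge n-1$, and this contradicts Lemma~\ref{lem.odd}.
\end{proof}

\begin{corollary}\label{cor.nk}
Either $k=0$ and $n\le3$, or $k=1$, $n=4$, and $\rk G=8$. In both cases, $H$ is maximal of rank at least $4$.
\end{corollary}
\begin{proof}
If $k\ge1$, the last three lemmas give $n\ge k+3$, so
\[8\ge\rk G\ge2n-k+1\ge k+7.\]
If $k=0$, then $\rk G\ge2n+1$, so $n\le3$ and $2\rk H>\rk G\ge6$. Maximality follows from Proposition~\ref{prop.local}.
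\end{proof}

\section{The proof of Theorem~\ref{thm.A}}\label{sec.proof}
Fix $i\in I$, and set $H:=C(i)$. As $\rk H\ge4$, there is a minimal infinite normal subgroup $B$ of $H$ that is abelian. In case (Q), we choose $B$ to be central. Let $j\in I$ be generic over these data, and set $E:=C^\circ(i,j)$. By Remark~\ref{rem.meet}, $E\neq1$. By Lemma~\ref{lem.odd}, some element of $d(ij)$ conjugates $i$ to $j$; this element centralizes $E$.

\begin{lemma}\label{lem.faithful}
The group $C_E(B)$ is finite.
\end{lemma}
\begin{proof}
Otherwise, let $E_0$ be a nontrivial connected abelian subgroup of it, and set $X:=C^\circ(E_0)$. Then $B\le X$, and $i$ and $j$ are conjugate in $N(X)$. By Fact~\ref{fact.perm}(2), $j$ does not centralize $B$. So $i$ does not centralize $X$.

In case (S), $X$ is solvable. The same is true in case (Q). Indeed, $X$ would otherwise have type (a) with a factor $\ssl_2(K)$. The involution of that factor is central in $X$, and it would commute with $i$ and hence equal $i$.

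By Lemma~\ref{lem.root}, $X$ contains a $B$-root subgroup $U$. If $\rk U=1$, then $B$ maps onto the multiplicative group of a field. By minimality, $B$ is then a decent torus, so it is central in $H$, against Proposition~\ref{prop.central}. Thus $\rk U\ge2$.

Since $H$ is maximal, $U$ has infinitely many $H$-conjugates. They are $B$-minimal, so they meet pairwise trivially. Hence $\bigcup_{h\in H}iU^h$ is a subset of $I$ of rank at least $\rk U+1$. It is not generic, since $k\le1$. By Corollary~\ref{cor.nk}, we must have $n=4$, $k=1$, and $\rk U=2$.

The subspace $i^X$ contains $iU$. It is not all of $I$, as $X$ is not normal, and it is not a hyperplane. So $i^X=iU$, and $U=[X,i]$ is normal in $X$. So is its conjugate $V:=[X,j]$. If $U=V$, then $ij$ centralizes $U$, and $k\ge2$. Thus $U\cap V=1$. Now $U\times V$ has rank $4$ and meets $Z(X)$ trivially, so $X=UVE_0$ is abelian. But $B\le X$ does not centralize $U$.
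\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
By Lemma~\ref{lem.faithful}, we are in case (S), and $E\cap F^\circ(H)$ is finite. So $E$ has no infinite elementary abelian $p$-subgroup. Also, $B\cong K^+$ for some field $K$, with $H$ acting by scalars and $E$ acting with finite kernel.

Suppose that $k=0$. Then $C^\circ(ij)=E$. The group $d^\circ(ij)$ is both centralized and inverted by $i$, so $ij$ has finite order. By Fact~\ref{fact.tori}(4), $ij\in C^\circ(ij)=E$. Then $i$ and $j$ commute, which is absurd. Hence $k=1$ and $n=\rk H=4$.

As $B$ has no involutions, a Sylow $2$-subgroup of $E$ is one of $BE$. Since $i\notin E$, the central involution $i$ does not lie in $BE$. So either $\rk B=1$, in which case $E$ has rank $1$ and contains an involution, or $\rk B=2$ and $\rk E=1$.

Set $C_0:=C_H^\circ(E)$. We claim that $i\in C_0$, and that $E$ is $H$-conjugate to a subgroup defined over the base model. If $E$ has an involution, then it is a decent torus. It is therefore conjugate into a fixed maximal decent torus of $H$, which contains $i$ and whose torsion lies in the base model.

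If $E$ has no involution, then $BE/B$ is the only nontrivial connected subgroup without involutions in the rank $2$ group $H/B$. So $BE$ is normal in $H$ and defined over the base model, and $E$ is a Carter subgroup of it. A Frattini argument gives $H=BN_H^\circ(E)$, so $i\in N_H^\circ(E)$. Finally, $N_H^\circ(E)=C_0$ because $E\cap H'$ is finite. This proves the claim.

It follows that $\rk C_0\ge2$. Further, the canonical parameter of $E$ has rank at most $4-\rk C_0$, so $j$ has rank at least $\rk C_0$ over it. The solvable group $X:=C^\circ(E)$ contains $i$. Being normal in $C(E)$, it contains $j$, and hence $j\in i^X$. So $\rk i^X\ge\rk C_0\ge2$. By Lemma~\ref{lem.noHyp}, both ranks equal $2$, and $\rk X=4$.

Assume that $E$ has an involution. Then $E$ and $C_0/E$ are rank $1$ groups with involutions, so every infinite subgroup of $C_0=C_X^\circ(i)$ has an involution. By Lemma~\ref{lem.comm}, $i$ has a finite centralizer in $[X,i]$. So $[X,i]$ is an abelian group of rank $2$ that is inverted by $i$ and contains $ij$. This contradicts $k=1$.

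Thus $E$ has no involution, and $\rk B=2$. Add $E$ to the base model. Let $g\in G$ and $b\in B$ be independent and generic, and set $E_1:=E^g$ and $E_2:=E^{bg}$. These groups generate $(BE)^g$, so they determine its normalizer $H^g$. Over $H^g$, they are independent generic members of the rank $2$ family of Carter subgroups of $(BE)^g$. Hence $\rk(E_1,E_2)=4+2+2$. But $\rk X=4$, so the set of conjugates of $E$ has rank at most $4$. Therefore $E_1$ and $E_2$ are independent generic conjugates of $E$.

Take independent generic elements $e_1\in E_1$ and $e_2\in E_2$. Their product lies in $B^ge$ for some generic $e\in E_1$, and $e$ acts on $B^g$ without nontrivial fixed points. So $e_1e_2$ is conjugate to $e$, and
\[\rk(e_1e_2)\le\rk(e_1)\le5.\]
This contradicts Lemma~\ref{lem.growth}.
\end{proof}

\section{Groups without involutions}

\begin{proof}[Proof of Corollary~\ref{cor.A}]
By Theorem~\ref{thm.A}, $G$ has no involutions. So no action of $G$ on an infinite coset space is generically $2$-transitive, since an element exchanging a generic pair would have an involution in its definable hull. Let $r$ be the least corank of a proper subgroup. By Fact~\ref{fact.perm}(3), $\rk G\le r(r+1)/2$. Thus $r\ge3$ if $\rk G\ge4$, and $r\ge4$ if $\rk G=7$. Proper subgroups therefore have rank at most $3$, and the connected ones are solvable by \cite{Ch79} and \cite{Fr18}.

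If one of them is not nilpotent, then Zilber's Field Theorem provides a section $K^+\rtimes T$ of rank at most $3$, with $T$ an infinite subgroup of $K^\times$. This section has no involutions, so $T\ne K^\times$. Hence $\rk K=2$.
\end{proof}

\end{document}
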